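\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\oP}{{}^\circ\! P}
\newcommand{\obP}{{}^\circ\mathbb{P}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\supp}{\operatorname{supp}}

\title[Horospherical measure rigidity]{A short proof of horospherical
measure rigidity in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mohammadi's classification of the probability
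measures invariant under a horospherical subgroup on an arithmetic quotient
over a global function field. The proof also applies to non-maximal
horospherical subgroups when the lattice is non-uniform.
\end{abstract}

\maketitle

\section{Introduction}

Fix a global function field $K$, a finite non-empty set $S$ of its places, and
a connected semisimple $K$-group $\bG$. Write $K_S=\prod_{\nu\in S}K_\nu$. The
$K_S$-points of an algebraic group are denoted by the corresponding italic
letter, so $G=\bG(K_S)$. Let $\Gamma\subset\bG(K)$ be an $S$-arithmetic
subgroup and put $X=G/\Gamma$. A subgroup $U=\prod_{\nu\in S}U_\nu$ of $G$ is
\emph{horospherical} if each $U_\nu$ is the group of $K_\nu$-points of the
unipotent radical of a $K_\nu$-parabolic subgroup. Closures are taken in the
locally compact topology.

For a $K$-parabolic subgroup $\bP$, possibly $\bG$ itself, choose a Levi
decomposition $\bP=\bL\bW$ over $K$ and put $\bM=[\bL,\bL]$ and $\obP=\bM\bW$.
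A superscript $+$ on a group of $K_S$-points denotes the subgroup generated by
its split unipotent subgroups. Thus $P^+=W\prod_{\bN}N^+$, where $\bN$ runs
over the almost $K$-simple factors of $\bM$, and $N^+$ is trivial exactly when
$N$ is compact. Given $g\in G$ with $g^{-1}Ug\subset P$, call a factor $\bN$
\emph{active} if $g^{-1}Ug$ has non-trivial image in the adjoint group of
$\bN$, and put
\[
P^+_U=W\prod_{\bN\ \mathrm{active}}N^+ .
\]
So $P_U^+=P^+$ unless $g^{-1}Ug$ is trivial on a non-compact factor. We give a
new proof of the following theorem of Mohammadi~\cite[Theorem 1.1]{Mo}.

\begin{thm}\label{main}
Suppose that $\Gamma$ is a congruence subgroup. Let $U\subset G$ be
horospherical and let $\mu$ be a $U$-invariant ergodic probability measure on
$X$.
\begin{itemize}
\item[(i)] If $\Gamma$ is uniform, then $\mu$ is a translate of the Haar
probability measure on the closed orbit $\overline{G_U^+\Gamma}/\Gamma$, and
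$U$ is uniquely ergodic on each translate of this orbit.
\item[(ii)] If $\Gamma$ is non-uniform and $U$ contains a maximal
horospherical subgroup of $\bG(K_\nu)$ for some $\nu\in S$, then there are a
$K$-parabolic subgroup $\bP$ and $g\in G$ with $g^{-1}Ug\subset P$ such that
$\mu$ is the $\Sigma$-invariant measure on the closed orbit
$\Sigma g\Gamma/\Gamma$, where
$\Sigma=g\,\overline{P_U^+(\oP\cap\Gamma)}\,g^{-1}$.
\end{itemize}
\end{thm}

The arXiv version of~\cite{Mo}, to which we refer throughout, has $G^+$ and
$P^+$ in place of $G_U^+$ and $P_U^+$. In (i) the groups agree under the usual
assumption that $U$ is non-trivial on every non-compact $K$-factor. Unique
ergodicity has to be understood on each translate of the orbit, since the
translates are disjoint and $U$-invariant. There is only one translate if, for
example, $\bG$ is simply connected and all its factors are active. In (ii) the
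groups agree if $S=\{\nu\}$, if $U$ is maximal horospherical in $G$, or if
$\bG$ is quasi-split over $K_\nu$. Whenever they differ, the conclusion with
$G^+$ or $P^+$ is false for $\mu$, and this can happen even for absolutely
almost simple $\bG$; see Remark~\ref{proviso}. So Theorem~\ref{main} gives the
conclusion of~\cite{Mo} in every case in which that conclusion holds.

Our argument does not distinguish between (i) and (ii), and it proves more.

\begin{thm}\label{general}
Let $\Gamma$ be any $S$-arithmetic subgroup, $U$ any horospherical subgroup,
and $\mu$ a $U$-invariant ergodic probability measure on $X$. There are a
$K$-parabolic subgroup $\bP$ and $g\in G$ with $g^{-1}Ug\subset P$ such that
$\mu$ is the $\Sigma$-invariant measure on the closed orbit
$\Sigma g\Gamma/\Gamma$. Here $\Sigma=g\,\overline{H(\oP\cap\Gamma)}\,g^{-1}$,
and $H$ is the smallest closed normal subgroup of $P$ containing $g^{-1}Ug$.
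\end{thm}

Theorem~\ref{main} follows from this by strong approximation, which is the only
place where the congruence and maximality hypotheses are used.

For Lie groups, the maximal horospherical case is due to Dani~\cite{D1,D2}, in
whose work the rational parabolic subgroups already appear. The general case in
characteristic zero is contained in the theorems of Ratner~\cite{Ra} and
Margulis and Tomanov~\cite{MT}. Analogues for groups acting on trees are proved
in~\cite{CFS}. In positive characteristic, we have not found the non-maximal,
non-uniform case of Theorem~\ref{general} in the literature.

The proof in~\cite{Mo} uses decay of matrix coefficients, an induction on
$\dim\bG$ with two ergodic decompositions, and a non-divergence theorem. The
last is obtained by adapting~\cite{DM} and~\cite[\S7]{GO} and invoking Ghosh's
quantitative estimate~\cite{Gh}. We keep the plan of combining non-divergence
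with Margulis' thickening argument~\cite{Ma2}, and shorten it in three ways.
\begin{enumerate}
\item We pass at once to a smallest possible $\bP$ and work on
$\oP/(\oP\cap\Gamma)$, with a diagonalizable element $t$ whose expanded group
in $P$ lies in $U$. This replaces the induction on dimension.
\item We prove only that $\mu$ is invariant under the group contracted by $t$.
No mixing theorem is needed for this. An elementary Hilbert space observation
suffices, which we borrow from the Hopf argument of Babillot~\cite{Ba} and
Coud\`ene~\cite{Co}.
\item We need a fixed positive proportion of the mass in a compact set, rather
than almost all of it. The flag construction of Dani and Margulis~\cite{DM} and
Kleinbock and Margulis~\cite{KM} then becomes a count of ultrametric balls,
with no sublevel set estimates.
\end{enumerate}
Apart from standard facts on algebraic groups, heights and Haar measures, the
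only outside input to Theorem~\ref{general} is classical reduction theory. We
do not treat the equidistribution corollary of~\cite{Mo}.

\section{Notation and preliminaries}\label{prelim}

In this section and the next, $\bP$ is a fixed $K$-parabolic subgroup,
$\Delta=\oP\cap\Gamma$ and $Y=\oP/\Delta$. The group $\obP$ is normal in $\bP$,
does not depend on the choice of $\bL$, and has no non-trivial characters.
Hence $\oP$ is unimodular and $Y$ carries an invariant Radon measure $m$.
Moreover, by Chevalley's theorem, $\obP$ is the stabilizer of a rational vector
in some $K$-representation of $\bG$. The $\Gamma$-orbit of that vector is
closed and discrete, so $\oP\,\Gamma$ is closed in $G$. We may therefore
identify $Y$ with a closed subset of $X$.

Let $\varpi_\nu$ be a uniformizer of $K_\nu$. We say that $t\in\oP$ is
\emph{split} if $t=(\eta_\nu(\varpi_\nu^{-1}))_{\nu\in S}$ for some
$K_\nu$-cocharacters $\eta_\nu$ of $\obP$. For such $t$, let $Z$ be its
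centralizer in $P$, and put
\[
V=\{p\in P: t^{-n}pt^{n}\to e\},\qquad
V^-=\{p\in P: t^{n}pt^{-n}\to e\}\qquad(n\to+\infty).
\]
We recall some facts from~\cite[\S2.1]{CGP}. At each place, $V$ and $V^-$ are
the points of split unipotent subgroups of $\obP$, and these are affine spaces
as varieties. The set $V^-ZV$ is open and dense in $P$, so it generates $P$.
Taking deep congruence subgroups in a faithful representation in which $t$ is
diagonal, we get arbitrarily small compact open subgroups $J=\prod_\nu J_\nu$
of $\oP$ with
\begin{equation}\label{iwahori}
J=J^-J^+,\qquad J^-=J\cap V^-Z,\qquad J^+=J\cap V,\qquad
t^nJ^-t^{-n}\subset J\quad(n\geq0).
\end{equation}
The groups $t^nJ^+t^{-n}$ increase to $V$ as $n\to+\infty$ and shrink to
$\{e\}$ as $n\to-\infty$. Integrals over compact groups are taken with respect
to the Haar probability measure.

\begin{lem}\label{element}
Let $U\subset P$ be a horospherical subgroup of $G$.
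\begin{itemize}
\item[(a)] There is a split $t\in\oP$ such that $V\subset U\subset VW$ and $Z$
normalizes $U$. In particular $U\subset\oP$.
\item[(b)] The image of $U$ in $P/W=L$ is a horospherical subgroup of $M$. If
$U_\nu$ is maximal horospherical, then so is its image, and
$\bW(K_\nu)\subset U$.
\end{itemize}
\end{lem}

\begin{proof}
We work over one completion $K_\nu$. Let $U_\nu=\bU(K_\nu)$, where $\bU$ is the
unipotent radical of the parabolic subgroup $\bQ$. By Zariski density
$\bU\subset\bP$. The group $\bP\cap\bQ$ contains the centralizer of a maximal
split torus $\bT$ \cite[20.7]{Bo}. Choose a cocharacter $\lambda$ of $\bT$ such
that the roots of $\bQ$ are those with $\langle\alpha,\lambda\rangle\geq0$. A
smooth connected subgroup normalized by $\bT$ then lies in $\bU$ (respectively
$\bQ$) if all the weights of its Lie algebra are positive (respectively
non-negative) on $\lambda$.

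Let $\bL'$ be the Levi factor of $\bP$ containing $\bT$, and let $\Psi_L$ and
$\Psi_W$ be the sets of roots of $\bL'$ and $\bW$. No element of $-\Psi_W$ is a
root of $\bP$, hence none is a root of $\bU$. Therefore
\begin{equation}\label{dominant}
\langle\alpha,\lambda\rangle\geq0\quad\text{for all }\alpha\in\Psi_W .
\end{equation}
Let $\mathcal W$ be the relative Weyl group of $\bL'$, and put
$\eta_\nu=\sum_{\omega\in\mathcal W}(\lambda-\omega\lambda)$. This is a
cocharacter of $[\bL',\bL']\subset\obP$. The sum $\sum_\omega\omega\lambda$ is
killed by $\Psi_L$ because it is $\mathcal W$-invariant. It is non-negative on
$\Psi_W$ by~\eqref{dominant}, because $\mathcal W$ preserves $\Psi_W$. Thus
\[
\langle\alpha,\eta_\nu\rangle\leq|\mathcal W|\,\langle\alpha,\lambda\rangle
\quad\text{for all }\alpha\in\Psi_L\cup\Psi_W,
\quad\text{with equality on }\Psi_L .
\]
The inequality gives $V_\nu\subset U_\nu$ and $Z_\nu\subset\bQ(K_\nu)$, so
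$Z_\nu$ normalizes $U_\nu$. Since $\bU$ is the subgroup of
$\bP=\bL'\ltimes\bW$ contracted by $\lambda$, we have
$\bU=(\bU\cap\bL')\ltimes(\bU\cap\bW)$. By the equality on $\Psi_L$, the first
factor is the unipotent radical of the parabolic subgroup of $[\bL',\bL']$
defined by $\eta_\nu$, and its points lie in $V_\nu$. This proves (a) and the
first claim of (b). If $U_\nu$ is maximal, no root vanishes on $\lambda$. Then
the latter parabolic subgroup is minimal, and~\eqref{dominant} gives
$\bW\subset\bU$.
\end{proof}

The next lemma is a form of~\cite[Lemma 10.1]{MT}.

\begin{lem}\label{normal}
Let $H$ be a closed normal subgroup of $\oP$, and put
$\Sigma=\overline{H\Delta}$. Every $H$-invariant probability measure $\mu$ on
$\Sigma/\Delta$ is $\Sigma$-invariant.
\end{lem}

\begin{proof}
Lift $\mu$ to a right $\Delta$-invariant Radon measure $\tilde\mu$ on $\Sigma$.
The group $H$ is unimodular, being closed and normal in a unimodular group. As
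$\tilde\mu$ is left $H$-invariant, $\int\phi\,d\tilde\mu$ depends only on the
function $x\mapsto\int_H\phi(hx)\,dh$, for $\phi\in C_c(\Sigma)$
\cite[Ch.~VII, \S2]{Bou}. This function is unchanged if $\phi$ is translated on
the right by $h_0\in H$, because $hxh_0=h(xh_0x^{-1})x$. So $\tilde\mu$ is
right invariant under the dense subgroup $H\Delta$, and is a right Haar measure
on $\Sigma$. A left translation therefore multiplies $\mu$ by a scalar, which
is $1$ because total mass is preserved.
\end{proof}

The following proposition takes the place of mixing. We write
$(p\phi)(y)=\phi(p^{-1}y)$.

\begin{prop}\label{hopf}
Let $t$ be split, $w\in V^-$, and $f=w\phi-\phi$, where $\phi$ is a locally
constant, compactly supported real function on $Y$. Choose $J$ as
in~\eqref{iwahori} fixing $f$, and put
\[
A_nf(y)=\int_{J^+}f(t^nvt^{-n}y)\,dv .
\]
Then $\sup_{t^nC}|A_nf|\to0$ as $n\to+\infty$, for every compact $C\subset Y$.
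\end{prop}

\begin{proof}
For every $\psi\in L^2(Y,m)$ we have
\[
\langle t^nf,\psi\rangle
=\langle t^n\phi,\ t^nw^{-1}t^{-n}\psi-\psi\rangle\longrightarrow0,
\]
since $t^nw^{-1}t^{-n}\to e$. In particular
$\langle t^{-n}f,t^kf\rangle=\langle f,t^{n+k}f\rangle\to0$ for every integer
$k$. The bounded sequence $t^{-n}f$ lies in the closed span of the vectors
$t^kf$, so it tends weakly to $0$. Now~\eqref{iwahori} gives, for $n\geq0$,
\[
A_nf(t^ny)=\int_{J^+}f(t^nvy)\,dv=\int_Jf(t^njy)\,dj
=\frac{\langle t^{-n}f,1_{Jy}\rangle}{m(Jy)} .
\]
Only finitely many of the open orbits $Jy$ meet $C$, and the claim follows.
\end{proof}

\section{Non-divergence of unipotent orbits}

Fix a split element $t\in\oP$. Call $h\Delta\in Y$ \emph{singular} if
$h^{-1}Vh\subset P'$ for some $K$-parabolic subgroup $\bP'\subsetneq\bP$. The
singular points form a $\sigma$-compact set $\mathcal S$. It is $t$-invariant,
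since $t$ normalizes $V$. In this section we prove the following.

\begin{thm}\label{nondiv}
There are a compact set $C\subset Y$ and $\delta>0$ such that
$\rho(C)\geq\delta\rho(Y)$ for every finite $V$-invariant measure $\rho$ on $Y$
with $\rho(\mathcal S)=0$.
\end{thm}

If $\Gamma$ is uniform one can take $C=Y$, so this section is not needed for
Theorem~\ref{main}(i).

Let $r$ be the $K$-rank of $\bG$. We use the language of the Tits building. A
\emph{vertex} is a maximal proper $K$-parabolic subgroup of $\bG$. A
\emph{simplex} is a set $\sigma$ of vertices, possibly empty, whose
intersection is parabolic; it has at most $r$ elements. The \emph{star}
$\St(\sigma)\supset\sigma$ consists of the vertices $\bQ$ for which
$\sigma\cup\{\bQ\}$ is a simplex.

For a vertex $\bQ$, let $\xi_\bQ\in\bigwedge\operatorname{Lie}\bG$ be the
exterior product of a $K$-basis of the Lie algebra of its unipotent radical.
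The group $\bQ$ acts on $\xi_\bQ$ by a character $\chi_\bQ$. It is the full
stabilizer of the line through $\xi_\bQ$, because a larger parabolic subgroup
contains a reflection sending a root of that radical to its negative. Let $\bA$
be the ring of ad\`eles, regard $G$ as a subgroup of $\bG(\bA)$, and define
\[
\Phi_\bQ(g)=\prod_{\text{all }\nu}\|g_\nu\xi_\bQ\|_\nu\qquad(g\in\bG(\bA)),
\]
where $\|\cdot\|_\nu$ is the maximum norm in a fixed $K$-basis. By the product
formula, $\Phi_\bQ(g\gamma)=\Phi_{\gamma\bQ\gamma^{-1}}(g)$ for
$\gamma\in\bG(K)$. For fixed $g$, the number $\Phi_\bQ(g)$ is comparable to the
height of the projective point $[\xi_\bQ]$. So, by Northcott's theorem,
\begin{equation}\label{northcott}
\{\bQ:\Phi_\bQ(g)<a\}\ \text{ is finite for every }g\text{ and }a .
\end{equation}

For $0<a\leq b$, let $\Omega(a,b)$ be the Borel set of those $g\in G$ for which
there is a simplex $\sigma$ with
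\[
\Phi_\bQ(g)\geq a\ \text{ for all }\bQ\in\St(\sigma),\qquad
\Phi_\bQ(g)\leq b\ \text{ for all }\bQ\in\sigma .
\]
Sets of this kind go back to~\cite{DM}.

\begin{lem}\label{compact}
The image of $\Omega(a,b)$ in $X$ is relatively compact.
\end{lem}

\begin{proof}
Fix a minimal $K$-parabolic subgroup $\bP_0$ and a maximal $K$-split torus
$\bT_0$ in it. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and
$\bP_1,\dots,\bP_r$ the corresponding vertices containing $\bP_0$. Put
$\bP_I=\bigcap_{i\in I}\bP_i$. Give $\mathfrak a=X^*(\bT_0)\otimes\mathbb R$ a
Weyl-invariant inner product. Write $\bG(\bA)=\mathcal K\,\bP_0(\bA)$ with
$\mathcal K$ a good maximal compact subgroup. Define $x(kp)\in\mathfrak a$ by
$(\chi,x(kp))=\log|\chi(p)|$ for all $K$-characters $\chi$ of $\bP_0$. We use
two statements of reduction theory; see~\cite{Ha}, \cite{Sp}
and~\cite[I.2.1]{MW}.
\begin{itemize}
\item[(R1)] A subset of $\bG(\bA)$ on which $x$ is bounded has relatively
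compact image in $\bG(\bA)/\bG(K)$.
\item[(R2)] There is $c_0$ such that, for all $I$ and all $g\in\bG(\bA)$, some
$\gamma\in\bP_I(K)$ satisfies $(\alpha_j,x(g\gamma))\leq c_0$ for all
$j\notin I$.
\end{itemize}
The first is Godement's compactness criterion applied to $\bP_0$. The second is
the existence of a Siegel set for the Levi factor of $\bP_I$.

Let $g\in\Omega(a,b)$, with simplex $\sigma$. Multiplying $g$ on the right by
an element of $\bG(K)$, we may assume $\sigma=\{\bP_i:i\in I\}$. Since
$\bP_I(K)$ preserves $\sigma$ and its star, we may also assume that the
inequalities of (R2) hold for $x=x(g)$. Write $x=\sum x_i\alpha_i$. The
character $\chi_{\bP_i}$ is a positive multiple of the $i$th fundamental
weight, so $\log\Phi_{\bP_i}(g)=c_ix_i+O(1)$ with $c_i>0$. Every $\bP_i$ lies
in $\St(\sigma)$. Hence, for a constant $c$ independent of $g$,
\[
|x_i|\leq c\quad(i\in I),\qquad
x_j\geq-c\ \text{ and }\ (\alpha_j,x)\leq c\quad(j\notin I).
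\]
Each term of $|x|^2=\sum x_i(\alpha_i,x)$ is then at most a constant times
$1+|x|$. For $i\in I$ this is clear, and for $j\notin I$ it follows from
$(x_j+c)(c-(\alpha_j,x))\geq0$. So $x$ is bounded, and by (R1) the image of
$\Omega(a,b)$ in $\bG(\bA)/\bG(K)$ is relatively compact.

Finally, let $\mathcal K^S$ be a compact open subgroup of the ad\`elic points
of $\bG$ outside $S$. The orbit of the base point under the open subgroup
$G\mathcal K^S$ is closed in $\bG(\bA)/\bG(K)$. It maps continuously onto
$G/\Gamma_0$, where $\Gamma_0=\bG(K)\cap G\mathcal K^S$. Since $\Gamma_0$ is
commensurable with $\Gamma$, the lemma follows.
\end{proof}

Fix $J$ as in~\eqref{iwahori} and a positive integer $l$, to be chosen in the
next lemma. Put $V_n=t^{ln}J^+t^{-ln}$ and $q=[V_0:V_{-1}]$. A \emph{ball} is a
coset $V_nh$ with $n\in\mathbb Z$ and $h\in G$. Its \emph{children} are the $q$
cosets of $V_{n-1}$ which it contains. Any two balls are nested or disjoint.
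Let $\theta$ be a Haar measure on $V$, transported to the cosets $Vh$, and
write $\Phi_\bQ(B)=\max_B\Phi_\bQ$ for a ball $B$. Both properties in the next
lemma have counterparts in~\cite[\S3]{Mo}.

\begin{lem}\label{poly}
If $l$ is large enough, there is $\kappa\in(0,1)$ such that, for every vertex
$\bQ$ and every ball $B$,
\begin{itemize}
\item[(a)] $\Phi_\bQ(B')\geq\kappa\,\Phi_\bQ(B)$ for every child $B'$ of $B$;
\item[(b)] $\Phi_\bQ$ is constant on some child of $B$.
\end{itemize}
\end{lem}

\begin{proof}
Let $E_\nu$ be the finite-dimensional space of polynomial functions on $V_\nu$
spanned by the matrix coefficients of $\bigwedge\operatorname{Lie}\bG$. If
$B=V_nh$, then
\[
\Phi_\bQ(t^{ln}vt^{-ln}h)=\text{const}\cdot
\prod_{\nu\in S}\max_i|f_{\nu,i}(v_\nu)|_\nu\qquad(v\in V_0)
\]
for certain $f_{\nu,i}\in E_\nu$. Here $h$ may be any point of $B$.

The suprema over $(V_0)_\nu$ and over $(V_{-1})_\nu$ are both norms on $E_\nu$,
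since a non-zero polynomial cannot vanish on an open set. These norms are
equivalent, and taking $h\in B'$ gives (a), for any $l$.

Denote the first norm by $\|\cdot\|$. Its unit sphere is compact, hence
equicontinuous. So for large $l$ we have $|f(v)-f(e)|_\nu<\|f\|$ for all
non-zero $f\in E_\nu$ and all $v\in(V_{-1})_\nu$. Take for $h$ a point where
$\Phi_\bQ$ attains its maximum on $B$. Then each factor
$\max_i|f_{\nu,i}|_\nu$ attains its maximum at $e$, and this maximum is
$|f(e)|_\nu=\|f\|$ for one of the functions $f=f_{\nu,i}$. By the ultrametric
inequality, $|f|_\nu=\|f\|$ throughout $(V_{-1})_\nu$. So every factor is
constant on $V_{-1}$, which gives (b).
\end{proof}

\begin{lem}\label{count}
Let $0<a\leq b$, let $\sigma$ be a simplex with $r-d$ vertices, and let $B$ be
a ball. Suppose that
\begin{itemize}
\item[(1)] for each $\bQ\in\sigma$, the function $\Phi_\bQ$ is constant on $B$,
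with value at most $b$;
\item[(2)] $\Phi_\bQ(B)\geq a$ for each $\bQ\in\St(\sigma)$.
\end{itemize}
Then $\theta\big(B\cap\Omega(\kappa^{2d}a,b)\big)\geq q^{-d}\theta(B)$.
\end{lem}

\begin{proof}
We argue by induction on $d$. Call a ball $B'\subset B$ \emph{low} if
$\Phi_\bQ(B')<a$ for some $\bQ\in\St(\sigma)$. By (1) and (2), this forces
$B'\neq B$ and $\bQ\notin\sigma$. In particular there are no low balls when
$d=0$. By continuity, a point of $B$ lying in no low ball satisfies
$\Phi_\bQ\geq a$ for all $\bQ\in\St(\sigma)$, so it belongs to $\Omega(a,b)$.
The rest of $B$ is the disjoint union of the maximal low balls. It is therefore
enough to show that $\Omega(\kappa^{2d}a,b)$ contains a proportion at least
$q^{-d}$ of each maximal low ball $B'$.

Choose $\bQ\in\St(\sigma)$ with $\Phi_\bQ(B')<a$, and a child $B''$ of $B'$ on
which $\Phi_\bQ$ is constant. The parent of $B'$ lies in $B$ and is not low.
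Applying Lemma~\ref{poly}(a) twice, we get $\Phi_{\bQ'}(B'')\geq\kappa^2a$ for
all $\bQ'\in\St(\sigma)$. Since $\St(\sigma\cup\{\bQ\})\subset\St(\sigma)$, the
simplex $\sigma\cup\{\bQ\}$ and the ball $B''$ satisfy (1) and (2) with
$\kappa^2a$ in place of $a$. By induction,
\[
\theta\big(B''\cap\Omega(\kappa^{2d}a,b)\big)\geq q^{-(d-1)}\theta(B'')
=q^{-d}\theta(B').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nondiv}]
Let $\sigma$ be the simplex of all vertices containing $\bP$. For
$\bQ\in\sigma$ the character $\chi_\bQ$ is trivial on $\obP$, so $\Phi_\bQ$ is
constant on $\oP$. Choose $0<a\leq b$ so that these constants lie in $[a,b]$.
Let $C$ be the intersection of $Y$ with the closure of the image of
$\Omega(\kappa^{2r}a,b)$ in $X$. It is compact by Lemma~\ref{compact}.

Let $y=h\Delta$ be non-singular, and let $\bQ\in\St(\sigma)\setminus\sigma$.
Then $\bP\cap\bQ$ is a $K$-parabolic subgroup properly contained in $\bP$, so
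$h^{-1}Vh\not\subset Q$. Thus $v\mapsto vh\xi_\bQ$ is a non-constant polynomial
map on some $V_\nu$, and $\Phi_\bQ$ is unbounded on $Vh$.
By~\eqref{northcott}, only finitely many vertices have $\Phi_\bQ(h)<a$. Hence
$\sigma$ and $B=V_nh$ satisfy the hypotheses of Lemma~\ref{count} for all large
$n$, and
\[
\liminf_{n\to\infty}\int_{V_n}1_C(vy)\,dv\geq q^{-r}.
\]
Integrate this against $\rho$. Fatou's lemma and the $V$-invariance of $\rho$
give $\rho(C)\geq q^{-r}\rho(Y)$.
\end{proof}

\section{Proofs of Theorems~\ref{general} and~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{general}]
For a $K$-parabolic subgroup $\bP$, put
$X(\bP)=\{g\Gamma:g^{-1}Ug\subset P\}$. This set is $\sigma$-compact, and
$X(\bG)=X$. Choose $\bP$ of least dimension with $\mu(X(\bP))>0$. By
ergodicity, almost every $U$-orbit has closure $\supp\mu$. Choose $g$ with
$g^{-1}Ug\subset P$ such that the orbit of $g\Gamma$ has this property.
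Replacing $\mu$ by $g^{-1}\mu$ and $U$ by $g^{-1}Ug$, we may assume $g=e$.

Let $t$ be given by Lemma~\ref{element}(a). As $U\subset\oP$ and $Y$ is closed,
$\mu$ is a measure on $Y$, with support $\overline{U\Delta}/\Delta$. It is
$V$-invariant because $V\subset U$. Moreover $\mu(\mathcal S)=0$. Indeed, let
$h\in\oP$ satisfy $h^{-1}Vh\subset P'$ with $\bP'\subsetneq\bP$. Since
$U\subset VW$ and $W\subset P'$, we get $h^{-1}Uh\subset P'$. So $\mathcal S$
is covered by countably many null sets $X(\bP')$.

We claim that $\mu$ is $V^-$-invariant. Let $f=w\phi-\phi$ and $A_n$ be as in
Proposition~\ref{hopf}. On $L^2(\mu)$, the operator $A_n$ is the orthogonal
projection onto the functions invariant under $t^nJ^+t^{-n}$. These subspaces
decrease to the space of $V$-invariant functions. So $A_nf$ converges in
$L^2(\mu)$ to a $V$-invariant function $\bar f$ with
$\int\bar f\,d\mu=\int f\,d\mu$. The translate of the measure $|\bar f|\mu$ by
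$t^{-n}$ is $V$-invariant and gives no mass to $\mathcal S$. By
Theorem~\ref{nondiv} and Proposition~\ref{hopf},
\[
\delta\int|\bar f|\,d\mu\ \leq\ \int_{t^nC}|\bar f|\,d\mu
\ \leq\ \|\bar f-A_nf\|_{L^1(\mu)}+\sup_{t^nC}|A_nf|\ \longrightarrow\ 0 .
\]
Hence $\int(w\phi-\phi)\,d\mu=0$ for all $\phi$ and all $w\in V^-$, as claimed.

The group generated by $U$ and $V^-$ thus preserves $\mu$. It contains $V$ and
$V^-$ and is normalized by $Z$, so it is normal in $P$. The stabilizer of $\mu$
is closed, and therefore contains $H$. Since $U\subset H\subset\oP$, the
measure $\mu$ lives on the closed set $\overline{H\Delta}/\Delta$.
Lemma~\ref{normal} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\bP$ and $g$ from Theorem~\ref{general}, and assume as before that $g=e$.
We show that $\Sigma=\overline{H\Delta}$ equals $\overline{P_U^+\Delta}$. The
group $P_U^+$ is normal in $P$ and contains $U$ by Lemma~\ref{element}(b). So
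$\Sigma\subset\overline{P_U^+\Delta}$, and it remains to prove that
$P_U^+\subset\Sigma$.

First, $W\subset\Sigma$. In case (i), $\bG$ is $K$-anisotropic by the
compactness criterion \cite[\S I.3.2]{Ma1}, so $\bP=\bG$ and $W$ is trivial. In
case (ii), $\bW(K_\nu)\subset U$ by Lemma~\ref{element}(b). As $\bW$ is an
affine space over $K$ and $\Gamma$ is a congruence subgroup, the strong
approximation theorem for $K$ shows that $\bW(K_\nu)(W\cap\Gamma)$ is dense in
$W$.

Now let $\bN$ be an active factor. By Lemma~\ref{element}(b), the group $UW$
contains a non-trivial horospherical subgroup of $N_1=\bN_1(K_{\nu'})$, for
some $\nu'\in S$ and some isotropic almost $K_{\nu'}$-simple factor $\bN_1$ of
$\bN$. Denote simply connected covers by tildes, and let $\tilde\Gamma$ be the
preimage of $\Gamma$ in $\tilde\bN(K)$, a congruence subgroup. We use three
classical theorems.
\begin{itemize}
\item Every non-central normal subgroup of $N_1$ contains $N_1^+$ (Tits'
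simplicity theorem, \cite[I.1.5.6]{Ma1}).
\item $N_1^+$ is the image of $\tilde\bN_1(K_{\nu'})$ (the Kneser--Tits
property over local fields, \cite[I.2.3.1]{Ma1}).
\item $\tilde\bN_1(K_{\nu'})\tilde\Gamma$ is dense in $\tilde\bN(K_S)$ (strong
approximation, \cite{Pr} or \cite[II.6.8]{Ma1}, applied to the absolutely
almost simple group of which $\tilde\bN$ is the restriction of scalars).
\end{itemize}
By the first two, $HW\subset\Sigma$ contains the image of
$\tilde\bN_1(K_{\nu'})$. By the third, $\Sigma$ contains the image of
$\tilde\bN(K_S)$, and hence $N^+$. So $P_U^+\subset\Sigma$.

This proves (ii) and the first assertion of (i). In case (i), the translates of
$\overline{G_U^+\Gamma}/\Gamma$ partition $X$ into compact $U$-invariant sets.
The only ergodic measure which such a set can carry is the corresponding
translate of the Haar measure. So $U$ is uniquely ergodic on each of them.
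\end{proof}

\begin{remark}\label{proviso}
We justify the comparison with~\cite{Mo} made in the introduction. By
Lemma~\ref{element}(b), if $U_\nu$ is maximal then every $K_\nu$-isotropic
factor of $\bM$ is active. This gives $P_U^+=P^+$ in the three cases listed
there.

Suppose on the other hand that $\mu$ is as in Theorem~\ref{main}, with $g=e$,
and that some non-compact factor $\bN$ is not active. Then no maximal
horospherical subgroup $U'$ of $G$ preserves $\mu$. Otherwise
$U'\subset\Sigma\Gamma$, so $U'\cap\Sigma$ is open in $U'$ by Baire's theorem,
and $U'\subset P$ by Zariski density. By Lemma~\ref{element}(b), the image of
$U'\cap\Sigma$ in the adjoint group of $\bN$ is not discrete. But the image of
$\Sigma$ there equals that of $\Delta$, which is discrete. For every
$K$-parabolic subgroup $\bP'$, the group $P'^+$ contains a maximal
horospherical subgroup of $G$. So $\mu$ is not invariant under any conjugate of
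any $P'^+$, and the conclusion printed in~\cite{Mo} fails for $\mu$.

For an example, let $D$ be a quaternion algebra over $K$ which is ramified at
$\nu$ and split at $\nu'$. Take $S=\{\nu,\nu'\}$ and $\bG=\mathrm{SL}_2(D)$,
let $\bP$ be a proper $K$-parabolic subgroup, and put $U=\bW(K_\nu)$. This is a
maximal horospherical subgroup of $\bG(K_\nu)$. The Haar measure on
$W\Gamma/\Gamma$ is $U$-ergodic by strong approximation. Both factors of
$\bM=\mathrm{SL}_1(D)^2$ are non-compact over $K_S$, and neither is active.
\end{remark}

\begin{thebibliography}{CGP}

\bibitem[Ba]{Ba} M.~Babillot, \emph{On the mixing property for hyperbolic
systems}, Israel J. Math. \textbf{129} (2002), 61--76.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer,
1991.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Int\'egration, Chapitres 7 et 8},
Hermann, 1963.

\bibitem[CFS]{CFS} C.~Ciobotaru, V.~Finkelshtein and C.~Sert, \emph{Measure
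rigidity for horospherical subgroups of groups acting on trees},
arXiv:1902.01300.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive
groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[Co]{Co} Y.~Coud\`ene, \emph{On invariant distributions and mixing},
Ergodic Theory Dynam. Systems \textbf{27} (2007), 109--112.

\bibitem[D1]{D1} S.~G.~Dani, \emph{Invariant measures of horospherical flows on
noncompact homogeneous spaces}, Invent. Math. \textbf{47} (1978), 101--138.

\bibitem[D2]{D2} S.~G.~Dani, \emph{Invariant measures and minimal sets of
horospherical flows}, Invent. Math. \textbf{64} (1981), 357--385.

\bibitem[DM]{DM} S.~G.~Dani and G.~A.~Margulis, \emph{Asymptotic behaviour of
trajectories of unipotent flows on homogeneous spaces}, Proc. Indian Acad. Sci.
Math. Sci. \textbf{101} (1991), 1--17.

\bibitem[Gh]{Gh} A.~Ghosh, \emph{Metric Diophantine approximation over a local
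field of positive characteristic}, J. Number Theory \textbf{124} (2007),
454--469.

\bibitem[GO]{GO} A.~Gorodnik and H.~Oh, \emph{Rational points on homogeneous
varieties and equidistribution of adelic periods}, Geom. Funct. Anal.
\textbf{21} (2011), 319--392.

\bibitem[Ha]{Ha} G.~Harder, \emph{Minkowskische Reduktionstheorie \"uber
Funktionenk\"orpern}, Invent. Math. \textbf{7} (1969), 33--54.

\bibitem[KM]{KM} D.~Kleinbock and G.~A.~Margulis, \emph{Flows on homogeneous
spaces and Diophantine approximation on manifolds}, Ann. of Math. \textbf{148}
(1998), 339--360.

\bibitem[Ma1]{Ma1} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie
groups}, Springer, 1991.

\bibitem[Ma2]{Ma2} G.~A.~Margulis, \emph{On some aspects of the theory of
Anosov systems}, Springer, 2004.

\bibitem[MT]{MT} G.~A.~Margulis and G.~Tomanov, \emph{Invariant measures for
actions of unipotent groups over local fields on homogeneous spaces}, Invent.
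Math. \textbf{116} (1994), 347--392.

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral
decomposition and Eisenstein series}, Cambridge University Press, 1995.

\bibitem[Mo]{Mo} A.~Mohammadi, \emph{Measures invariant under horospherical
subgroups in positive characteristic}, J. Mod. Dyn. \textbf{5} (2011),
237--254; arXiv:1010.5489.

\bibitem[Pr]{Pr} G.~Prasad, \emph{Strong approximation for semi-simple groups
over function fields}, Ann. of Math. \textbf{105} (1977), 553--572.

\bibitem[Ra]{Ra} M.~Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of
Math. \textbf{134} (1991), 545--607.

\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Reduction theory over global fields},
Proc. Indian Acad. Sci. Math. Sci. \textbf{104} (1994), 207--216.

\end{thebibliography}

\end{document}
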